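\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbrn}{\mathbb{R}^n}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Mloc}{\mathfrak{M}^{\mathrm{loc}}}
\newcommand{\Mlac}{\mathfrak{M}^{\mathrm{lac}}}
\newcommand{\HL}{\mathcal{M}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Failure of the local-to-global principle]{Failure of the local-to-global principle for dilation invariant operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
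Shifted maximal and square functions show that passing from one scale to all dyadic scales can cost a logarithm. We show that the obstruction persists for operators which commute with all dilations. We construct a probability measure on $[1,2]$, with Fourier decay arbitrarily close to $|\xi|^{-1/2}$, whose single-scale maximal operator maps $L^p$ to $L^q$ for all $1<p\le q<\infty$, but whose dilates do not differentiate indicator functions of open sets. Every critical exponent for the full maximal operator is compatible with these single-scale bounds. For $p\ge2$ we find the optimal logarithmic loss between the single-scale and the full maximal operator. We also show that the regularity hypothesis in the sparse domination theorem of Beltran, Roos and Seeger cannot be removed. Finally, for $n\ge3$ we construct a Fourier multiplier on $\bbrn$, homogeneous of degree zero, which is bounded on all Besov spaces with $1<p<\infty$ but on no $L^p$ with $p\ne2$.
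\end{abstract}

\maketitle

\section{Introduction}

We write $e(s):=e^{2\pi is}$ and $\wh f(\xi):=\int f(x)e(-\langle x,\xi\rangle)\,dx$. The notation $A\lesssim B$ means $A\le CB$ for an inessential constant $C$, and $\|T\|_{p\to q}$ is the norm of $T$ from $L^p$ to $L^q$. Let $\HL$ be the uncentered Hardy--Littlewood maximal operator and $\HL_sf:=(\HL|f|^s)^{1/s}$. Fix a Schwartz function $\phi$ on $\bbrn$ with $\wh\phi(\xi)=1$ for $|\xi|\le1$ and $\wh\phi(\xi)=0$ for $|\xi|\ge2$, and put $\phi_k:=2^{kn}\phi(2^k\cdot)$ and $\psi_k:=\phi_k-\phi_{k-1}$.

For $1<p,q<\infty$ and $y\in\bbrn$, Park \cite{Pa} proved the shifted inequalities
\begin{align}
\Big\|\sup_{k\in\bbz}\big|\phi_k*f(\cdot-2^{-k}y)\big|\Big\|_{L^p}&\lesssim\big(\ln(e+|y|)\big)^{1/p}\|f\|_{L^p},\label{park1}\\
\big\|\{\psi_k*f(\cdot-2^{-k}y)\}_k\big\|_{L^p(\ell^q)}&\lesssim\big(\ln(e+|y|)\big)^{|1/p-1/q|}\big\|\{\psi_k*f\}_k\big\|_{L^p(\ell^q)},\label{park2}
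\end{align}
and showed that both exponents are optimal; see \cite{NS} and \cite[Chapter II]{St} for the origins of \eqref{park1}. On a single scale a shift costs nothing, so the logarithms are the price of passing from one scale to all scales. In applications this price is paid by a gain in the single-scale estimate, usually a negative power of the frequency.

The shifted operators, however, commute only with dyadic dilations. Continuous dilations detect the shift at once: the supremum over dilation factors in $[1,2]$ already has norm $\gtrsim|y|^{1/p}$. So these examples do not decide whether any price has to be paid for operators which commute with \emph{all} dilations, such as maximal averages over the dilates of a measure, or homogeneous singular integrals. Does the single-scale estimate for such an operator imply the full one, at least with some loss in the exponent? We show that it does not.

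For a finite Borel measure $\sigma$ on $[1,2]$, which we identify with its density when it has one, let
$$\Av_t^\sigma f(x):=\int f(x+ty)\,d\sigma(y),\qquad x\in\bbr,\ t>0.$$
The single-scale, lacunary and full maximal operators are
$$\Mloc_\sigma f:=\sup_{1\le t\le2}|\Av^\sigma_tf|,\qquad \Mlac_\sigma f:=\sup_{j\in\bbz}|\Av^\sigma_{2^j}f|,\qquad \MM_\sigma f:=\sup_{t>0}|\Av^\sigma_tf|.$$
For singular $\sigma$, bounds for them are understood as a priori bounds on $C_c(\bbr)$.

Suppose that $\mu\ge0$ and $|\wh\mu(\xi)|\lesssim|\xi|^{-a}$. If $a>0$, then $\Mlac_\mu$ is bounded on $L^p$ for all $p>1$, by Duoandikoetxea and Rubio de Francia \cite{DR}. The corresponding theorem for $\MM_\mu$ requires $a>1/2$ \cite{RdF}. {\L}aba and Pramanik \cite{LP} and Shmerkin and Suomala \cite{SS} constructed singular measures for which $\Mloc_\mu$ maps $L^p$ to $L^q$ in a range of exponents, and obtained bounds for $\MM_\mu$ and differentiation theorems. As in Bourgain's circular maximal theorem \cite{Bo}, their passage to all scales uses geometric decay for the pieces of $\Mloc_\mu$.

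Our main result says that the bounds for $\Mloc_\mu$ and $\Mlac_\mu$ by themselves put no restriction on the critical exponent of $\MM_\mu$.

\begin{theorem}\label{main}
Let $1<p_0\le\infty$, and let $\omega:[0,\infty)\to[1,\infty)$ satisfy $\omega(s)\to\infty$ as $s\to\infty$. There is a Borel probability measure $\mu$ on $[1,2]$ with the following properties.
\begin{enumerate}
\item $\Mloc_\mu$ is bounded from $L^p(\bbr)$ to $L^q(\bbr)$ for all $1<p\le q<\infty$.
\item $|\wh\mu(\xi)|\lesssim\omega(|\xi|)(1+|\xi|)^{-1/2}$, and $\Mlac_\mu$ is bounded on $L^p(\bbr)$ for all $p>1$.
\item For $1<p<\infty$, the operator $\MM_\mu$ is bounded on $L^p(\bbr)$ if and only if $p>p_0$.
\item If $p_0=\infty$, there are open sets $E\subset\bbr$ of arbitrarily small measure such that
$$\limsup_{t\to0}\Av_t^\mu\one_E(x)=1\qquad\text{for every }x\in\bbr.$$
\end{enumerate}
\end{theorem}

For $p_0=\infty$ the exponents in (1) and (2) cannot be improved. A single-scale bound with $p=1$ or with $p<q=\infty$, or Fourier decay of order greater than $1/2$, forces $\mu$ to have a density in some $L^s$, $s>1$, and then $\MM_\mu f\lesssim\HL_{s'}f$.

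The measure is built from a product of Riesz type whose phases are logarithmic. By a \emph{profile} of degree $d$ we mean a nonconstant trigonometric polynomial
$$W(\theta)=\sum_{|m|\le d}w_me(m\theta)\ge0\qquad\text{with }w_0=1.$$
We attach to it the periodic function $\rho$ and the number $\beta$ given by
$$\rho(s):=\int_0^1W(\theta+s)W(\theta)\,d\theta-1=\sum_{m\ne0}|w_m|^2e(ms),\qquad \beta:=\int_0^1\HL\rho(s)\,ds.$$
Let $\chi\in C_c^\infty((1,2))$ be nonnegative, let $K\ge2$ and $\theta_1,\dots,\theta_K\in\bbr$, and let
$$R:=1000d,\qquad\lambda\ge R^{100K},\qquad \eta:=R^{3K}\lambda^{-1/24}\le R^{-K}.$$
Fix $\zeta\in C_c^\infty((1/2,4))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[1,3]$. We define
\begin{equation}\label{block}
\begin{gathered}
W_k(y):=W\big(\lambda\ln(1+R^{-k}y)+\theta_k\big),\qquad h(z):=\zeta(z)W(\lambda\ln z),\\
\varphi:=\chi\prod_{k=1}^KW_k,\qquad\sigma_k:=\chi\,(W_k-1).
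\end{gathered}
\end{equation}
All our results on maximal operators come from the next proposition.

\begin{proposition}\label{key}
Let $\mathcal Uf:=\max_k\Mloc_{\sigma_k}f$ and $\mathcal Vf:=(\Mloc_{\varphi-\chi}f-\mathcal Uf)_+$. The following estimates hold with constants depending only on $\chi$.
\begin{enumerate}
\item $\|\mathcal Uf\|_{L^2}\lesssim(\beta^{1/2}+\eta)\|f\|_{L^2}$.
\item $\|\mathcal Vf\|_{L^2}\lesssim\eta\|f\|_{L^2}$.
\item $|\wh\varphi(\xi)-\wh\chi(\xi)|\lesssim R^{2K}(\lambda+|\xi|)^{-1/2}$.
\item If $x\in[1,2]$, $1\le k\le K$ and $t=R^{-k}x$, then
$$\Av_t^\varphi h(x)=\|\chi\|_{L^1}\big(1+\rho(\lambda\ln x-\theta_k)\big)+O(\eta).$$
\end{enumerate}
\end{proposition}

By (4), the scales $R^{-1},\dots,R^{-K}$ act on the one function $h$ through $K$ prescribed shifts. This is the mechanism which makes \eqref{park1} sharp. By (1) and (2), the shifts are invisible at any single scale, where the main term does not depend on $K$. We prove these two estimates by linearization and correlations of affine copies of the kernel, the scheme used in \cite{LP,SS}.

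\subsection{Sharp logarithmic loss}
For smooth kernels we determine the cost of passing to all scales.

\begin{theorem}\label{sharplog}
Let $2\le p<\infty$ and $r\ge0$. Then $r\ge1/p$ if and only if
\begin{equation}\label{logineq}
\|\MM_\varphi\|_{p\to p}\lesssim\big(\ln(e+\|\varphi'\|_{L^\infty})\big)^r\,\|\Mloc_\varphi\|_{p\to p}
\end{equation}
holds uniformly for all probability densities $\varphi\in C^1(\bbr)$ supported in $[1,2]$.
\end{theorem}

The sufficiency is a standard Littlewood--Paley argument, in the spirit of \cite{Bo,Se}. The new part is the necessity: the exponent in \eqref{park1} remains optimal even against the norm of the continuous single-scale maximal operator.

\subsection{Sparse domination}
Fix $0<c<1$, and call a family $\mathcal S$ of intervals sparse if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge c|Q|$. Write $\langle f\rangle_{Q,p}:=(|Q|^{-1}\int_Q|f|^p)^{1/p}$. A sparse $(p,q')$ bound for $\MM_\mu$ is the inequality
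\begin{equation}\label{sparse}
\int_\bbr(\MM_\mu f)\,g\lesssim\sup_{\mathcal S\text{ sparse}}\sum_{Q\in\mathcal S}|Q|\langle f\rangle_{Q,p}\langle g\rangle_{Q,q'}
\end{equation}
for bounded compactly supported $f,g\ge0$. For $1<p<q<\infty$, Beltran, Roos and Seeger \cite[Section 1.3]{BRS} showed that \eqref{sparse} implies the three bounds
\begin{equation}\label{brs}
\MM_\mu:L^p\to L^{p,\infty},\qquad\MM_\mu:L^{q,1}\to L^q,\qquad\Mloc_\mu:L^p\to L^q.
\end{equation}
Conversely, they proved \eqref{sparse} when \eqref{brs} holds near $(p,q)$ and $\Mloc_\mu$ satisfies a regularity condition, namely power decay on functions of high frequency. Regularity is the one hypothesis which they do not show to be necessary. It cannot be dropped.

\begin{theorem}\label{nosparse}
There is an absolutely continuous probability measure $\mu$ on $[1,2]$ such that $\Mloc_\mu$ maps $L^p$ to $L^q$ for all $1<p\le q<\infty$ and $\MM_\mu$ is bounded on $L^p$ for all $p\ge2$, but \eqref{sparse} fails for every $1<p<q<\infty$.
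\end{theorem}

\subsection{Homogeneous Fourier multipliers}
For $m\in L^\infty(\bbrn)$ let $T_mf:=(m\wh f\,)^\vee$. Littman, McCarthy and Rivi\`ere \cite{LMR} and Stein and Zygmund \cite{SZ} showed that uniform $L^p$ bounds for the dyadic pieces of $T_m$ do not imply boundedness on $L^p$. Yao \cite{Ya} gave an operator which is bounded on all Besov spaces but on no Triebel--Lizorkin space with $p\ne q$. Carbery \cite{Ca} and Seeger \cite{Se} obtained positive results under an additional smoothness assumption. Homogeneity cannot replace that assumption.

\begin{theorem}\label{mult}
Let $n\ge3$. There is $m\in L^\infty(\bbrn)$, with $m(t\xi)=m(\xi)$ for all $t>0$, such that the following hold for $1<p,q<\infty$.
\begin{enumerate}
\item $\|\psi_k*T_mf\|_{L^p}\lesssim\|f\|_{L^p}$ uniformly in $k\in\bbz$.
\item The inequality
\begin{equation}\label{TL}
\big\|\{\psi_k*T_mf\}_k\big\|_{L^p(\ell^q)}\lesssim\big\|\{\psi_k*f\}_k\big\|_{L^p(\ell^q)}
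\end{equation}
holds if and only if $p=q$.
\end{enumerate}
In particular, $T_m$ is bounded on every Besov space $\dot B^s_{p,q}(\bbrn)$ with $1<p<\infty$, but it is bounded on $L^p(\bbrn)$ only for $p=2$.
\end{theorem}

The proof combines Fefferman's use of Besicovitch sets \cite{Fe} with an idea from Parcet and Rogers \cite{PR}: a rapidly converging sequence of directions in $\bbr^3$ can have a planar shadow which is far from lacunary.

\begin{remark}
We do not determine the optimal exponent in \eqref{logineq} for $1<p<2$, and we do not know whether Theorem \ref{mult} holds for $n=2$.
\end{remark}

\medskip
{\bf Organization.} Proposition \ref{key} is proved in Section \ref{seckey}. Section \ref{seclemmas} draws $L^p\to L^q$ and multi-scale consequences from it and constructs the profiles. Theorem \ref{main} is proved in Section \ref{secmain}, and Theorems \ref{sharplog} and \ref{nosparse} in Section \ref{secappl}. Section \ref{secmult}, which is independent of the others, contains the proof of Theorem \ref{mult}.

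\section{Proof of Proposition \ref{key}}\label{seckey}

In this section constants depend only on $\chi$. Note that $|w_m|\le1$, that $\|W\|_{L^\infty}\le2d+1\le R$, and that $K^2,R^2\le R^K$. For $\mm\in\bbz^K$ let
$$\Psi_\mm(y):=\sum_{k=1}^Km_k\ln(1+R^{-k}y),\qquad\chi_\mm:=\chi\,e(\lambda\Psi_\mm).$$
Expanding the product gives a sum of at most $R^K$ terms,
\begin{equation}\label{expand}
\varphi=\sum_{\mm\in[-d,d]^K}c_\mm\chi_\mm=\chi+\sum_{k=1}^K\sigma_k+\sum_{\mm\in\mathcal I}c_\mm\chi_\mm,\qquad|c_\mm|\le1,
\end{equation}
where $\mathcal I$ consists of the $\mm\in[-d,d]^K$ with at least two nonzero entries.

\subsection{Proof of (3) and (4)}
Let $0\ne\mm\in[-2d,2d]^K$, and let $m_j$ be its first nonzero entry. Since $R=1000d$, on $[1,2]$ we have
$$|\Psi_\mm'|\le1,\qquad|\Psi_\mm''(y)|=\Big|\sum_k\frac{m_k}{(y+R^k)^2}\Big|\ge\frac12R^{-2j}.$$
We apply van der Corput's lemma \cite[Chapter VIII, \S1.2]{St}, with the second derivative if $|\xi|\le2\lambda$ and with the first otherwise, and get
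\begin{equation}\label{decay}
|\wh{\chi_\mm}(\xi)|\lesssim R^K(\lambda+|\xi|)^{-1/2}.
\end{equation}
Together with \eqref{expand}, this proves (3).

If $x\in[1,2]$, $t=R^{-k}x$ and $y\in[1,2]$, then
$$h(x+ty)=W\big(\lambda\ln x+\lambda\ln(1+R^{-k}y)\big).$$
Hence $h(x+ty)\varphi(y)$ is a sum of at most $R^{2K}$ terms $c\,\chi_\mm(y)$ with $|c|\le1$ and $\mm\in[-2d,2d]^K$. The terms with $\mm=0$ add up to $\chi(y)(1+\rho(\lambda\ln x-\theta_k))$. By \eqref{decay}, the others contribute $O(R^{3K}\lambda^{-1/2})$ to the integral. This proves (4).

\subsection{Correlation estimates}
Fix a measurable function $t:\bbr\to[1,2]$ and let $T_\sigma f(x):=\Av^\sigma_{t(x)}f(x)$. All estimates below are uniform in this function. We have $\|T_\sigma\|_{2\to2}\lesssim\|\sigma\|_{L^\infty}$. With $t=t(x)$ and $t'=t(x')$, the kernel of $T_\sigma T_{\wt\sigma}^*$ is
\begin{equation}\label{kernel}
\frac1{tt'}\int_I\sigma\Big(\frac{z-x}t\Big)\overline{\wt\sigma\Big(\frac{z-x'}{t'}\Big)}\,dz,\qquad I:=[x+t,x+2t]\cap[x'+t',x'+2t'].
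\end{equation}
It vanishes unless $|x-x'|\le3$, which we now assume. Put
$$z_k=z_k(x):=x-t(x)R^k,\qquad z_k':=z_k(x').$$
Then
$$1+R^{-k}\,\frac{z-x}t=\frac{z-z_k}{x-z_k},\qquad\text{and}\qquad z-z_k,\ z-z_k'\in[R^k,3R^k]\quad\text{for }z\in I.$$

We use van der Corput's lemma in the following form. Suppose that $g$ is real and smooth on $I$, that $g'$ is a rational function of degree at most $D$, and that $|g'|+|g''|\ge\Gamma>0$ on $I$. Then
\begin{equation}\label{vdc}
\Big|\int_Ie(g(z))\,\chi\Big(\frac{z-x}t\Big)\chi\Big(\frac{z-x'}{t'}\Big)\,dz\Big|\lesssim D\,\Gamma^{-1/2}.
\end{equation}
This is trivial for $\Gamma\le1$. Otherwise, split $I$ into $O(D)$ intervals on each of which $g'$ is monotone and either $|g'|\ge\Gamma/2$ or $|g''|\ge\Gamma/2$.

Write $T_k:=T_{\sigma_k}$, and let $\mathcal K_{kl}$ be the kernel of $T_kT_l^*$.

\begin{lemma}\label{onefactor}
We have
\begin{align}
|\mathcal K_{kl}(x,x')|&\lesssim R^{2K}\lambda^{-1/2}\qquad\text{if }k\ne l,\label{Kkl}\\
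|\mathcal K_{kk}(x,x')|&\lesssim R^{2K}\lambda^{-1/2}\big(1+|z_k-z_k'|^{-1/2}\big),\label{Kfar}\\
|\mathcal K_{kk}(x,x')|&\lesssim R^{2K}\lambda^{-1/2}+\HL\rho\Big(\lambda\ln\frac{x'-z_k}{x-z_k}\Big).\label{Knear}
\end{align}
\end{lemma}

\begin{proof}
The kernel $\mathcal K_{kl}$ is a sum of at most $R^2$ integrals as in \eqref{vdc}, with bounded coefficients. They are indexed by $0<|m|,|m'|\le d$, and
$$g'(z)=\lambda\Big(\frac m{z-z_k}-\frac{m'}{z-z_l'}\Big).$$
The polynomial $(z-z_k)(z-z_l')g'(z)$ has derivative $\lambda(m-m')$. So if $m\ne m'$, then $|g'|+|g''|\gtrsim\lambda R^{-2K}$ on $I$. If $m=m'$, then $|g'|\gtrsim\lambda R^{-2K}|z_k-z_l'|$. Since $|z_k-z_l'|\ge1$ for $k\ne l$, \eqref{vdc} gives \eqref{Kkl} and \eqref{Kfar}.

For $k=l$, the terms with $m=m'$ add up to
\begin{equation}\label{diag}
\frac1{tt'}\int_I\rho(G(z))\,\chi\Big(\frac{z-x}t\Big)\chi\Big(\frac{z-x'}{t'}\Big)\,dz,
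\end{equation}
where
$$G(z):=\lambda\ln\frac{z-z_k}{x-z_k}-\lambda\ln\frac{z-z_k'}{x'-z_k'},\qquad G'(z)=\frac{\lambda(z_k-z_k')}{(z-z_k)(z-z_k')}.$$
On the interval $[x',x'+4]\supset I$, either $G$ is constant, or $G'$ has a fixed sign and $\max|G'|\lesssim\min|G'|$. In both cases
$$\int_{x'}^{x'+4}|\rho(G(z))|\,dz\lesssim\HL\rho(G(x')),\qquad\text{and}\qquad G(x')=\lambda\ln\frac{x'-z_k}{x-z_k}.$$
This bounds \eqref{diag} and proves \eqref{Knear}.
\end{proof}

The point of \eqref{Knear} is that its right-hand side does not involve $t(x')$. Next we show that a product of two or more oscillating factors is almost orthogonal to its other affine copies.

\begin{lemma}\label{twofactors}
If $\mm\in\mathcal I$, then $\|T_{\chi_\mm}\|_{2\to2}\lesssim R^K\lambda^{-1/4}$.
\end{lemma}

\begin{proof}
Let $\Delta:=x-x'$ and $\tau:=t-t'$, so that $z_k-z_k'=\Delta-\tau R^k$. The phase $g$ in \eqref{kernel}, with $\sigma=\wt\sigma=\chi_\mm$, satisfies
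$$g'=\lambda\sum_k\alpha_k,\qquad g''=-\lambda\sum_k\alpha_k\kappa_k,$$
where
$$\alpha_k:=\frac{m_k(\Delta-\tau R^k)}{(z-z_k)(z-z_k')},\qquad\kappa_k:=\frac1{z-z_k}+\frac1{z-z_k'}\in\Big[\frac23R^{-k},2R^{-k}\Big].$$
Let $j<l$ be the first two indices at which $\mm$ is nonzero, and put $u:=|\Delta|R^{-j}+|\tau|$. Then $|\alpha_k|\le duR^{-k}$ for $k\ge j$, and therefore
\begin{equation}\label{tail}
\sum_{k>i}|\alpha_k|\le\frac{uR^{-i}}{500}\qquad\text{for }i\ge j.
\end{equation}

If $|\Delta-\tau R^j|\ge uR^j/10$, then $|\alpha_j|\ge uR^{-j}/90$, and \eqref{tail} gives $|g'|\gtrsim\lambda uR^{-j}$.

Otherwise $|\tau|\ge9u/20$. Hence $|\Delta-\tau R^l|\ge uR^l/3$ and $|\alpha_l|\ge uR^{-l}/27$. For $k>j$ we have $\frac12R^{-j}\le\kappa_j-\kappa_k\le2R^{-j}$. By \eqref{tail},
$$|\kappa_jg'+g''|=\lambda\Big|\sum_{k\ge l}\alpha_k(\kappa_j-\kappa_k)\Big|\ge\Big(\frac1{54}-\frac1{250}\Big)\lambda uR^{-j-l}.$$

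In both cases $|g'|+|g''|\gtrsim\lambda R^{-3K}|x-x'|$ on $I$. By \eqref{vdc} with $D=2K$, the kernel of $T_{\chi_\mm}T_{\chi_\mm}^*$ is $O(R^{2K}\lambda^{-1/2}|x-x'|^{-1/2})$. Schur's test completes the proof.
\end{proof}

\subsection{Proof of (1)}
It suffices to bound $Tf(x):=T_{k(x)}f(x)$ for an arbitrary measurable choice of $k(x)$. The kernel of $TT^*$ is $\mathcal K_{k(x)k(x')}(x,x')$, and it is Hermitian. Fix $x$ and let $k=k(x)$. On $[x-3,x+3]$, the map
$$x'\mapsto\lambda\ln\frac{x'-z_k}{x-z_k}$$
has derivative comparable to $\lambda R^{-k}\ge1$. Since $\HL\rho$ has period one, \eqref{Kkl} and \eqref{Knear} yield
$$\int|\mathcal K_{k(x)k(x')}(x,x')|\,dx'\lesssim\beta+R^{2K}\lambda^{-1/2}\le\beta+\eta^2.$$
Now (1) follows from Schur's test.

\subsection{Proof of (2)}
Any complex numbers $u_1,\dots,u_K$ satisfy
$$\Big|\sum_ku_k\Big|\le\max_k|u_k|+\sum_{k<l}|u_ku_l|^{1/2}.$$
So \eqref{expand} gives
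$$|T_{\varphi-\chi}f|\le\mathcal Uf+\sum_{k<l}|T_kf\,T_lf|^{1/2}+\sum_{\mm\in\mathcal I}|T_{\chi_\mm}f|.$$
By Lemma \ref{twofactors}, the last sum has $L^2$ norm $\lesssim R^{2K}\lambda^{-1/4}\|f\|_{L^2}$. It remains to show that
\begin{equation}\label{bilinear}
\big\||T_kf\,T_lf|^{1/2}\big\|_{L^2}\lesssim R^K\lambda^{-1/24}\|f\|_{L^2}\qquad\text{for }k<l.
\end{equation}

Let $S$ be multiplication by a unimodular function, chosen so that $\int|T_kf\,T_lf|=\langle Xf,f\rangle$ with $X:=T_l^*ST_k$. Put $Y:=T_lT_l^*ST_kT_k^*$. Then
$$(X^*X)^2=T_k^*S^*\,Y\,S^*T_lT_l^*ST_k,$$
and hence $\|X\|_{2\to2}^4\lesssim R^4\|Y\|_{2\to2}$. The kernel of $Y$ at $(x,x'')$ vanishes for $|x-x''|>6$, and it is bounded by
$$\int|\mathcal K_{ll}(x,x')|\,|\mathcal K_{kk}(x',x'')|\,dx'.$$
Both factors are $O(R^2)$. Moreover,
$$x'=\frac{R^lz_k(x')-R^kz_l(x')}{R^l-R^k}.$$
Consequently the points $x'$ with
$$|z_l(x')-z_l(x)|\le\lambda^{-1/3}\qquad\text{and}\qquad|z_k(x')-z_k(x'')|\le\lambda^{-1/3}$$
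lie in an interval of length $O(\lambda^{-1/3})$. At every other $x'$, one of the two factors is $O(R^{2K}\lambda^{-1/3})$ by \eqref{Kfar}. Thus $\|Y\|_{2\to2}\lesssim R^{3K}\lambda^{-1/3}$ and $\|X\|_{2\to2}^4\lesssim R^{5K}\lambda^{-1/3}$. This implies \eqref{bilinear} and finishes the proof of Proposition \ref{key}. \qed

\section{Key lemmas}\label{seclemmas}

We keep the notation \eqref{block}. Limits as $\lambda\to\infty$ are taken with $\chi$, $W$, $K$ and the $\theta_k$ fixed. We will use repeatedly that, by a change of variables,
\begin{equation}\label{hnorm}
\|h\|_{L^p}\lesssim\Big(\int_0^1W^p\Big)^{1/p}\le\|W\|_{L^\infty}^{1-1/p},\qquad1\le p<\infty.
\end{equation}

\subsection{Single-scale estimates off the diagonal}
For an integer $\nu\ge2$, let $[\sigma]_\nu$ be the norm of $\Mloc_\sigma$ from $L^{1+1/\nu}([0,1])$ to $L^\nu(\bbr)$. If $f$ is supported in $[0,1]$, then $\Mloc_\sigma f$ is supported in $[-4,0]$. Decomposing a general $f$ into unit pieces and using H\"older's inequality, we get
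\begin{equation}\label{localize}
\|\Mloc_\sigma\|_{p\to q}\lesssim[\sigma]_\nu\qquad\text{if }1+1/\nu\le p\le q\le\nu.
\end{equation}

\begin{lemma}\label{improving}
$\displaystyle\limsup_{\lambda\to\infty}\,[\varphi-\chi]_\nu\le C_\chi\|W\|_{L^\infty}\beta^{1/(3\nu)}$.
\end{lemma}

\begin{proof}
Let $f$ be supported in $[0,1]$ with $\|f\|_{L^{1+1/\nu}}=1$, and write $f_H:=f\one_{\{|f|\le H\}}$. Then
$$\|f_H\|_{L^1}\le1,\qquad\|f_H\|_{L^2}\le H,\qquad\|f-f_H\|_{L^1}\le H^{-1/\nu}.$$
Take $H_0:=\beta^{-1/3}$ and $H:=\eta^{-1/3}$, with $\lambda$ so large that $\eta\le\min(\beta,\beta^{1/2})$. We have
$$\Mloc_{\varphi-\chi}f\le\Mloc_{\varphi-\chi}(f-f_H)+\mathcal Vf_H+\mathcal U(f_H-f_{H_0})+\mathcal Uf_{H_0}.$$
There are the trivial bounds
$$\mathcal Vg\le\Mloc_{\varphi-\chi}g\lesssim_\chi R^K\|g\|_{L^1},\qquad\mathcal Ug\lesssim_\chi\|W\|_{L^\infty}\|g\|_{L^1}.$$
We combine them with Proposition \ref{key}(1),(2) and the inequality $\|g\|_{L^\nu}\le\|g\|_{L^2}^{2/\nu}\|g\|_{L^\infty}^{1-2/\nu}$. The $L^\nu$ norms of the four terms are then at most $C_\chi$ times
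$$R^KH^{-1/\nu},\qquad R^K(\eta H)^{2/\nu},\qquad\|W\|_{L^\infty}H_0^{-1/\nu},\qquad\|W\|_{L^\infty}(\beta^{1/2}H_0)^{2/\nu}.$$
The first two tend to zero as $\lambda\to\infty$, and each of the last two equals $\|W\|_{L^\infty}\beta^{1/(3\nu)}$.
\end{proof}

\subsection{Summation over scales}
Let $\MM^j_\sigma f:=\sup_{2^{-j}\le t\le2^{1-j}}|\Av_t^\sigma f|$. This operator is conjugate to $\Mloc_\sigma$ by a dilation.

\begin{lemma}\label{scales}
Let $0\le a<b$ be integers and $P_jf:=(\phi_{j+b}-\phi_{j+a})*f$. For $2\le p<\infty$,
\begin{equation}\label{LP}
\sum_{j\in\bbz}\|P_jf\|_{L^p}^p\lesssim(b-a)\|f\|_{L^p}^p.
\end{equation}
If $\sigma\in C^1(\bbr)$ is supported in $[1,2]$ and $\Sigma(y):=\int_1^y\sigma$, then
\begin{equation}\label{remainder}
\sup_{j\in\bbz}\MM_\sigma^j(f-P_jf)\lesssim\big(2^a\|\Sigma\|_{L^\infty}+2^{-b}\|\sigma'\|_{L^\infty}\big)\HL f.
\end{equation}
\end{lemma}

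\begin{proof}
For \eqref{LP}, interpolate between Plancherel's theorem and the bound $\|P_jf\|_{L^\infty}\lesssim\|f\|_{L^\infty}$.

In \eqref{remainder} we may take $j=0$, by scaling. Let $1\le t\le2$ and $\sigma^t:=t^{-1}\sigma(\cdot/t)$. Then $\Av_t^\sigma(f-P_0f)(x)$ is the integral of $f(x+u)$ against
$$\int_1^2\sigma(y)\phi_a(ty-u)\,dy+\int_\bbr\big(\sigma^t(u)-\sigma^t(v)\big)\phi_b(v-u)\,dv.$$
After an integration by parts, the first term is $\lesssim2^a\|\Sigma\|_{L^\infty}(1+|u|)^{-2}$. The second is $\lesssim2^{-b}\|\sigma'\|_{L^\infty}(1+|u|)^{-2}$. Here we use the mean value theorem for $|u|\le8$, and the decay of $\phi$ together with $\|\sigma\|_{L^\infty}\le\|\sigma'\|_{L^\infty}$ for $|u|>8$.
\end{proof}

\begin{lemma}\label{global}
For $f\in L^2(\bbr)$ we have
\begin{equation}\label{globaldec}
\MM_\varphi f\le C_\chi\HL f+\max_k\MM_{\sigma_k}f+\mathcal Wf,\qquad\|\mathcal Wf\|_{L^2}^2\lesssim_\chi\eta^2\ln\lambda\,\|f\|_{L^2}^2.
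\end{equation}
Moreover,
\begin{equation}\label{globalL2}
\big\|\max_k\MM_{\sigma_k}f\big\|_{L^2}^2\lesssim_\chi\big(1+K(\beta+\eta^2)\ln R\big)\|f\|_{L^2}^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{expand} and Proposition \ref{key}(3), $\|\varphi'\|_{L^\infty}\lesssim_\chi\lambda^2$ and $\|\varphi\|_{L^1}=\wh\varphi(0)\lesssim_\chi1$. Integrating each oscillating term of $\sigma_k$ by parts, or differentiating it, we also find
\begin{equation}\label{sigmak}
\sup_y\Big|\int_1^y\sigma_k\Big|\lesssim_\chi R^{k+1}\lambda^{-1},\qquad\|\sigma_k'\|_{L^\infty}\lesssim_\chi R^{2-k}\lambda.
\end{equation}
Apply \eqref{remainder}, with $a=0$ and $2^b\sim\lambda^2$, both to $\varphi-\chi$ and to each $\sigma_k$. Writing $\mathcal V^j$ for $\mathcal V$ rescaled to the scale $2^{-j}$, we get
\begin{align*}
\MM^j_{\varphi-\chi}f&\le C_\chi\HL f+\max_k\MM^j_{\sigma_k}P_jf+\mathcal V^jP_jf\\
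&\le C_\chi\HL f+\max_k\MM_{\sigma_k}f+\mathcal V^jP_jf.
\end{align*}
Since $\MM_\chi f\lesssim_\chi\HL f$, \eqref{globaldec} holds with $\mathcal Wf:=\sup_j\mathcal V^jP_jf$, by Proposition \ref{key}(2) and \eqref{LP}.

For \eqref{globalL2}, let $P_j^k$ be the operators of Lemma \ref{scales} with $2^a\sim R^{-k-1}\lambda$ and $2^b\sim R^{2-k}\lambda$, so that $b-a\lesssim\ln R$. By \eqref{sigmak} and \eqref{remainder},
$$\max_k\MM_{\sigma_k}f\le C_\chi\HL f+\Big(\sum_{k=1}^K\sum_{j\in\bbz}\big(\MM^j_{\sigma_k}P_j^kf\big)^2\Big)^{1/2}.$$
Now use Proposition \ref{key}(1) and \eqref{LP}.
\end{proof}

\subsection{Profiles with small autocorrelation}

\begin{lemma}\label{singer}
Let $\nu\ge2$ and $\ell\ge3$ be integers, and put
$$N:=\frac{2^{\nu\ell}-1}{2^\nu-1},\qquad B:=\frac{2^\nu N}{N-1}\in[2^\nu,2^{\nu+1}].$$
There is a profile $W$ of degree $N^2$ such that $W\le B$ and
$$\beta\lesssim\frac{B\ln N}N,\qquad\max_{m\ne0}|w_m|^2\le\frac BN,\qquad1+\rho(s)\ge B(1-N|s|)-C.$$
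The constants are absolute.
\end{lemma}

\begin{proof}
By Singer's theorem \cite{Si}, there is a set $D\subset\bbz/N\bbz$ with $(N-1)/2^\nu=N/B$ elements such that all nonzero residues have the same number of representations as a difference of two elements of $D$. Let $W_0$ be $B$ times the indicator of $\bigcup_{a\in D}[a/N,(a+1)/N)$ in $\bbr/\bbz$.

The autocorrelation of $W_0$ has mean one and is linear between consecutive multiples of $1/N$. It equals $B$ at $0$ and has one common value at the other multiples. So it equals $1+c_0(\Lambda-1)$, where
$$\Lambda(s):=N\big(1-N\operatorname{dist}(s,\bbz)\big)_+,\qquad c_0:=\frac{B-1}{N-1}\le\frac BN.$$
Let $F_d$ be the Fej\'er kernel of degree $d=N^2$, and put $W:=W_0*F_d$. Then $\rho=c_0(P-1)$, where $P:=\Lambda*F_d*F_d$ has mean one and $0\le P\le N$. This gives the bound for $w_m$. The weak type $(1,1)$ of $\HL$ gives $\int_0^1\HL P\lesssim\ln N$, and hence the bound for $\beta$.

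Finally, $\Lambda$ has Lipschitz constant $N^2$, so $|P-\Lambda|\lesssim N^2d^{-1}\ln d\lesssim\ln N$. As $B\lesssim N^{1/2}$, we obtain $1+\rho\ge1+c_0(\Lambda-1)-C$, and the last claim follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

Decreasing $\omega$ if necessary, we assume that $\omega(s)\le(1+s)^{1/4}$. The claim about $\Mlac_\mu$ then follows from the Fourier decay and \cite{DR}. Put
$$\|\sigma\|_\omega:=\sup_{\xi\in\bbr}\frac{(1+|\xi|)^{1/2}}{\omega(|\xi|)}\,|\wh\sigma(\xi)|\ \ge\ \|\wh\sigma\|_{L^\infty}.$$
Since $\omega(s)\to\infty$, Proposition \ref{key}(3) shows that
\begin{equation}\label{omega}
\|\varphi-\chi\|_\omega\to0\qquad\text{as }\lambda\to\infty.
\end{equation}
In this section $W$ is a profile from Lemma \ref{singer}, and
$$K:=2^\nu N,\qquad\theta_k:=k/K.$$
Every real number is within $1/K$ of some $\theta_k$ modulo one. So by Proposition \ref{key}(4), for large $\lambda$ and every $x\in[1,2]$ there is $0<t\le2/R$ with
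\begin{equation}\label{peak}
\Av_t^\varphi h(x)\ge\|\chi\|_{L^1}(B-C)-1,
\end{equation}
where $C$ is absolute.

\subsection{The case when $p_0=\infty$}
Start from a probability density $\mu_1\in C_c^\infty((1,2))$. For $\nu\ge2$, let $\mu_\nu$ and $h_\nu$ be the functions $\varphi$ and $h$ of \eqref{block} for $\chi=\mu_{\nu-1}$, and let $B_\nu$ be the corresponding $B$. We first choose $\ell$ and then $\lambda$ so large that \eqref{peak} holds and
\begin{equation}\label{steps}
[\mu_\nu-\mu_{\nu-1}]_\nu\le2^{-\nu},\qquad\Big(1+\sum_{2\le i<\nu}\|\wh{h_i}\|_{L^1}\Big)\|\mu_\nu-\mu_{\nu-1}\|_\omega\le2^{-\nu}.
\end{equation}
This is possible by Lemma \ref{improving} and \eqref{omega}, because $\beta\to0$ as $\ell\to\infty$ while $W\le2^{\nu+1}$.

The Fourier transforms $\wh{\mu_\nu}$ converge uniformly. So $\mu_\nu$ converges weakly to a positive measure $\mu$ on $[1,2]$ with $\|\mu\|_\omega<\infty$. Its mass $M$ lies in $[1/2,3/2]$ and differs from that of $\mu_{\nu-1}$ by at most $2^{1-\nu}$. For $f\in C_c(\bbr)$,
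$$\Mloc_\mu f\le\Mloc_{\mu_1}f+\sum_{\nu\ge2}\Mloc_{\mu_\nu-\mu_{\nu-1}}f.$$
Given $1<p\le q<\infty$, each term is bounded from $L^p$ to $L^q$, since its kernel is bounded. By \eqref{localize} and \eqref{steps}, the norms are $O(2^{-\nu})$ for large $\nu$. Thus $\mu/M$ satisfies (1) and (2).

Since $|\Av_t^\sigma f|\le\|\wh f\|_{L^1}\|\wh\sigma\|_{L^\infty}$, \eqref{steps} gives $|\Av_t^{\mu-\mu_\nu}h_\nu|\le1$ everywhere. By \eqref{peak}, for every $x\in[1,2]$ there is $0<t\le2^{-\nu}$ with
\begin{equation}\label{peak2}
\Av_t^\mu h_\nu(x)\ge B_\nu(M-C2^{-\nu}).
\end{equation}
By \eqref{hnorm}, $\|h_\nu\|_{L^p}\lesssim B_\nu^{1-1/p}$. So $\MM_\mu$ is unbounded on $L^p$ for every $p<\infty$, which is (3).

The open set $E_\nu:=\{h_\nu>B_\nu/2\}$ has measure $O(2^{-\nu})$, and $\one_{E_\nu}\ge2h_\nu/B_\nu-1$. Hence \eqref{peak2} gives $\Av_t^\mu\one_{E_\nu}(x)\ge M-C2^{-\nu}$. The set
$$E:=\bigcup_{j\in\bbz}\ \bigcup_{\nu\ge\nu_0+|j|}(E_\nu+j)$$
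has measure $O(2^{-\nu_0})$ and satisfies (4) for $\mu/M$.

\subsection{The case when $p_0<\infty$}\label{finite}
Fix a probability density $\chi\in C_c^\infty((1,2))$. For $\nu\ge2$ take $\ell=\nu^2+1$ in Lemma \ref{singer}. Then $2^{\nu^3}\le N\le2^{\nu^3+1}$, and so $B\beta^{1/(3\nu)}\lesssim1$. Let $\varphi_\nu$ be the function $\varphi$ of \eqref{block}. By Lemma \ref{improving} and \eqref{omega}, we can take $\lambda$ so large that
\begin{equation}\label{uniform}
[\varphi_\nu]_\nu\lesssim1,\qquad\|\varphi_\nu-\chi\|_\omega\le\frac12,\qquad\eta^2\ln\lambda\le R^{-K\nu},
\end{equation}
and that \eqref{peak} holds. We claim that
\begin{equation}\label{twosided}
\|\MM_{\varphi_\nu}\|_{p\to p}\sim_p2^{\nu/p},\qquad1<p<\infty.
\end{equation}
It suffices to consider large $\nu$. The lower bound follows from \eqref{peak} and \eqref{hnorm}.

For the upper bound we have two estimates. First, $\MM_{\varphi_\nu}f\lesssim R^K\HL f$. Second, since $|\sigma_k|\lesssim B$, \eqref{globaldec} gives $\MM_{\varphi_\nu}f\lesssim B\HL f+\mathcal Wf$. So for a set $F$ of finite measure,
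$$\big|\{\MM_{\varphi_\nu}\one_F>\alpha\}\big|\lesssim\min\Big(\frac{R^K}\alpha,\ \frac B\alpha+\frac{R^{-K\nu}}{\alpha^2}\Big)|F|.$$
The left side vanishes for $\alpha>2$. Using the first bound for $\alpha\le R^{-K\nu}$ and the second otherwise, we see that it is $\lesssim B\alpha^{-1-1/\nu}|F|$. Fix $1<s<p$. For large $\nu$, the operator $\MM_{\varphi_\nu}$ is therefore of restricted weak type $(s,s)$ with constant $O(B^{1/s})$. Interpolation with the $L^\infty$ bound proves \eqref{twosided}.

Let $\mu$ be the multiple of
$$\sum_{\nu\ge2}\nu\,2^{-\nu/p_0}\varphi_\nu$$
which has mass one. Properties (1) and (2) follow from \eqref{uniform} and \eqref{localize}, as before. By \eqref{twosided}, $\MM_\mu$ is bounded on $L^p$ for $p>p_0$. All terms are nonnegative, so the lower bound in \eqref{twosided} shows that $\MM_\mu$ is unbounded for $p\le p_0$. \qed

\section{Proofs of Theorems \ref{sharplog} and \ref{nosparse}}\label{secappl}

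In this section $\chi\in C_c^\infty((1,2))$ is a fixed probability density.

\subsection{Proof of Theorem \ref{sharplog}}
Let $\varphi$ be any $C^1$ probability density supported in $[1,2]$. Apply Lemma \ref{scales} with $a=0$ and $2^b\sim e+\|\varphi'\|_{L^\infty}$. This gives
$$\|\MM_\varphi f\|_{L^p}\lesssim\|\HL f\|_{L^p}+\Big(\sum_j\|\MM^j_\varphi P_jf\|_{L^p}^p\Big)^{1/p}\lesssim\big(1+b^{1/p}\|\Mloc_\varphi\|_{p\to p}\big)\|f\|_{L^p}.$$
Since $\|\Mloc_\varphi\|_{p\to p}\ge1$, \eqref{logineq} holds for $r\ge1/p$.

For the converse, take in \eqref{block} the Fej\'er kernel $W=F_d$ with $d$ large, and
$$K:=3d,\qquad\theta_k:=k/K,\qquad\lambda:=R^{100K}.$$
Then $\|\varphi\|_{L^1}=1+O(\eta)$, so normalizing $\varphi$ is harmless. Also $\|\varphi'\|_{L^\infty}\lesssim\lambda^2$ and $\ln\lambda\lesssim K\ln K$.

The function $1+\rho=F_d*F_d$ has mean one and takes values in $[0,d+1]$. Hence $\beta\lesssim\ln K$. By Proposition \ref{key}(1),(2) and interpolation with $L^\infty$,
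$$\|\Mloc_\varphi\|_{p\to p}\lesssim(\ln K)^{1/p}.$$
On the other hand, for $|s|\le1/(2K)$,
$$1+\rho(s)=\sum_{|m|\le d}\Big(1-\frac{|m|}{d+1}\Big)^2\cos(2\pi ms)\gtrsim K.$$
By Proposition \ref{key}(4), $\MM_\varphi h\gtrsim K$ on $[1,2]$. By \eqref{hnorm}, it follows that $\|\MM_\varphi\|_{p\to p}\gtrsim K^{1/p}$. So \eqref{logineq} implies
$$K^{1/p}\lesssim(K\ln K)^r(\ln K)^{1/p}.$$
Letting $K\to\infty$, we get $r\ge1/p$. \qed

\subsection{Proof of Theorem \ref{nosparse}}
For $\nu\ge2$ we use the profile of Section \ref{finite}, so that $\ln N\sim\nu^3$. This time the shifts fill only a short arc:
$$K:=\lceil2N/B\rceil,\qquad\theta_k:=k/(2N).$$
Let $\varphi_\nu$ be the function $\varphi$ of \eqref{block}, with $\lambda$ so large that \eqref{uniform} holds. By Lemmas \ref{global} and \ref{singer},
$$\|\MM_{\varphi_\nu}\|_{2\to2}^2\lesssim1+\frac NB\cdot\frac{B\ln N}N\cdot\ln N\lesssim\nu^6.$$
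Let $\mu$ be the multiple of $\sum_{\nu\ge2}\nu^{-5}\varphi_\nu$ which has mass one. Then $\MM_\mu$ is bounded on $L^2$, and so on $L^p$ for $p\ge2$. The single-scale bounds follow from \eqref{uniform} and \eqref{localize}.

Fix $1<p<q<\infty$ and a large $\nu$. We test \eqref{sparse} with $f=h$ and $g=\one_G$, where
$$G:=\big\{x\in[1,2]:\lambda\ln x\in[0,1/B]+\bbz\big\}.$$
This set has measure $\sim1/B$. It consists of $O(\lambda)$ intervals of length $O(\delta)$, where $\delta:=1/(B\lambda)$. If $x\in G$, then $\lambda\ln x$ is within $1/(2N)$ of some $\theta_k$ modulo one. By Proposition \ref{key}(4) and Lemma \ref{singer}, $\MM_{\varphi_\nu}h\gtrsim B$ on $G$. Therefore
\begin{equation}\label{sparselower}
\int_G\MM_\mu h\gtrsim\nu^{-5}.
\end{equation}

Next we show that $h$ is evenly spread at scales above $\delta$. If $J$ is an interval of length $1/B$ and center $\theta_J$, then $B\one_J\lesssim F_{2^{\nu-1}}(\cdot-\theta_J)$. Hence
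$$B\int_JW\lesssim1+B\max_{m\ne0}|w_m|\le1+B^{3/2}N^{-1/2}\lesssim1.$$
After a change of variables, and since $h\le B$, this gives
\begin{equation}\label{spread}
\langle h\rangle_{Q,p}\lesssim B^{1/p'}\qquad\text{whenever }|Q|\ge\delta.
\end{equation}

Let $\mathcal S$ be a sparse family of intervals which meet $G$. We split the sum in \eqref{sparse} according to the length of $Q$, and use Kolmogorov's inequality $\int_A\HL_sg\lesssim|A|^{1/s'}\|g\|_{L^s}$ for $s>1$.

There are $O(1)$ intervals in $\mathcal S$ of length $\sim2^i$ for each $i\ge0$. Since $1/p+1/q'>1$, the intervals with $|Q|>1$ contribute
$$\lesssim\|h\|_{L^p}|G|^{1/q'}\lesssim B^{1/p'-1/q'}.$$
By \eqref{spread}, those with $\delta\le|Q|\le1$ contribute
$$\lesssim B^{1/p'}\int_0^3\HL_{q'}\one_G\lesssim B^{1/p'-1/q'}.$$
The remaining intervals lie in the $\delta$-neighborhood $G^*$ of $G$. We have $|G^*|\lesssim1/B$, and \eqref{spread} applies to each component of $G^*$. So these intervals contribute
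$$\lesssim\int_{G^*}\HL_p(h\one_{G^*})\lesssim|G^*|^{1/p'}\|h\|_{L^p(G^*)}\lesssim B^{1/p'-1}.$$

Altogether, the right-hand side of \eqref{sparse} is $\lesssim B^{1/p'-1/q'}\sim2^{-\nu(1/p-1/q)}$. As $\nu\to\infty$, this is incompatible with \eqref{sparselower}. \qed

\section{Proof of Theorem \ref{mult}}\label{secmult}

\subsection{The multiplier}
We use the Besicovitch construction in the form of \cite[Chapter X, \S1]{St}. For every $\epsilon>0$ there is a finite family of planar rectangles, of length one and of a common width at most one, with the following properties: their areas add up to one, their union has area less than $\epsilon$, and they become pairwise disjoint when each is translated by two units in a suitable direction along its long side.

List the rectangles of the families for $\epsilon=1,\frac12,\frac13,\dots$ in one sequence $Q_1,Q_2,\dots$. Let $\delta_l$ be the width of $Q_l$. Let $u_l$ and $v_l$ be unit vectors along its short and long sides, chosen so that the translate is $\wt Q_l=Q_l+2v_l$.

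Fix an even nonnegative $\gamma\in C_c^\infty((-\frac1{20},\frac1{20}))$ with $\gamma(0)=1$. Then $\gamma^\vee\gtrsim1$ on $[-3,3]$. For $\xi'\in\bbr^2$ put
$$s_l(\xi'):=\gamma\big(\delta_l\langle\xi',u_l\rangle-1\big)\,\gamma\big(\langle\xi',v_l\rangle\big).$$
This function is supported where $0.9\le\delta_l|\xi'|\le1.1$. Choose integers $k_l$ such that the numbers $\varepsilon_l:=2^{-k_l}/\delta_l$ satisfy
$$\varepsilon_1\le\frac1{100},\qquad\varepsilon_{l+1}\le\frac{2^{-k_l}}{100}.$$
In particular, $\varepsilon_{l+1}\le\varepsilon_l/100$ and $k_{l+1}\ge k_l+6$. Write $\xi=(\xi',\xi_3,\dots,\xi_n)$ and define
$$m(\xi):=\sum_{l\ge1}s_l\Big(\frac{2^{k_l}\xi'}{\xi_n}\Big)\prod_{i=3}^{n-1}\gamma\Big(\frac{\xi_i}{\xi_n}\Big)\qquad\text{for }\xi_n>0,$$
and $m(\xi):=0$ otherwise. The $l$-th term is supported where $0.9\,\varepsilon_l\le|\xi'|/\xi_n\le1.1\,\varepsilon_l$. So the supports are disjoint, and $m$ is bounded and homogeneous of degree zero.

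\subsection{Proof of (1)}
By homogeneity we may take $k=0$. On the support of $m\wh{\psi_0}$ we have $\xi_n\sim1$. So it suffices to show that $m(\xi)\vartheta(\xi_n)$ is an $L^p$ multiplier for $\vartheta\in C_c^\infty((0,\infty))$. By duality we may assume $p\ge2$.

Let $\mathcal K_l$ be the kernel of the $l$-th term of this multiplier. In the variables
$$\varepsilon_l^{-1}\langle\xi',u_l\rangle,\quad2^{k_l}\langle\xi',v_l\rangle,\quad\xi_3,\dots,\xi_n,$$
that term is a smooth compactly supported function which does not depend on $l$. Hence
$$|\mathcal K_l|\lesssim\sum_{i\ge0}2^{-i}\frac{\one_{2^iV_l}}{|2^iV_l|}=:\mathcal K_l^+,$$
where
$$V_l:=\big\{x:|\langle x',u_l\rangle|\le\varepsilon_l^{-1},\ |\langle x',v_l\rangle|\le2^{k_l},\ |x_3|,\dots,|x_n|\le1\big\}.$$
By the choice of the $k_l$, these symmetric convex sets increase with $l$. The Vitali covering argument shows that the maximal operator of the averages over $2^iV_l$, $l\ge1$, is of weak type $(1,1)$ with constant $3^n$, for each $i$. So $w\mapsto\sup_l\mathcal K_l^+*|w|$ is bounded on $L^s$ for all $1<s\le\infty$.

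For $w\ge0$, the Cauchy--Schwarz inequality gives
$$\int\sum_l|\mathcal K_l*f_l|^2\,w\lesssim\int\sum_l|f_l|^2\,\sup_j\mathcal K_j^+*w.$$
Taking the supremum over the unit ball of $L^{(p/2)'}$, as in \cite{DR}, we obtain
$$\big\|\{\mathcal K_l*f_l\}_l\big\|_{L^p(\ell^2)}\lesssim\big\|\{f_l\}_l\big\|_{L^p(\ell^2)}.$$
The functions $\wh{\mathcal K_l}$ are supported in the lacunary regions $|\xi'|\sim\varepsilon_l$. Littlewood--Paley theory in $x'$ now yields $\|\sum_l\mathcal K_l*f\|_{L^p}\lesssim\|f\|_{L^p}$.

\subsection{Proof of (2)}
For $p=q$, \eqref{TL} follows from (1), because $\psi_k=(\psi_{k-1}+\psi_k+\psi_{k+1})*\psi_k$. Conversely, assume \eqref{TL}, and let $S_l$ be the operator on $\bbr^2$ with multiplier $s_l$. We claim that
\begin{equation}\label{planar}
\big\|\{S_lg_l\}_l\big\|_{L^p(\bbr^2;\ell^q)}\lesssim\big\|\{g_l\}_l\big\|_{L^p(\bbr^2;\ell^q)}
\end{equation}
for all finite sequences of bounded compactly supported functions $g_l$.

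Choose $\Phi\in C_c^\infty(\bbr^2)$ supported in $\{1/2\le|\xi'|\le2\}$ and equal to one on $\{0.9\le|\xi'|\le1.1\}$. Define $G_l$ by $\wh{G_l}:=\Phi(\delta_l\,\cdot)\wh{g_l}$. Then $S_lG_l=S_lg_l$ and $|G_l|\lesssim\HL g_l$. Let $H\ne0$ be a Schwartz function on $\bbr^{n-2}$ with compactly supported Fourier transform. Writing $x=(x',x'')$, put
$$f_l(x):=e(2^{k_l}x_n)\,G_l(x')\,H(x''/L),\qquad f:=\sum_lf_l.$$
For large $L$, the Fourier support of $f_l$ is within $2^{k_l}/20$ of $(0,\dots,0,2^{k_l})$. So $\psi_k*f=\psi_k*f_l$ when $|k-k_l|\le1$, and $\psi_k*f=0$ for all other $k$. Also
$$T_mf_l=\sum_{|k-k_l|\le1}\psi_k*T_mf.$$
By \eqref{TL} and two applications of the Fefferman--Stein inequality \cite{FS},
$$\big\|\{T_mf_l\}_l\big\|_{L^p(\ell^q)}\lesssim\big\|\{f_l\}_l\big\|_{L^p(\ell^q)}\lesssim L^{(n-2)/p}\big\|\{g_l\}_l\big\|_{L^p(\bbr^2;\ell^q)}.$$
For $\xi'$ in the support of $\wh{G_l}$, the function $m$ is continuous at $(\xi',0,\dots,0,2^{k_l})$, and its value there is $s_l(\xi')$. By dominated convergence,
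$$|T_mf_l(x',Lx'')|\to|S_lg_l(x')H(x'')|\qquad\text{as }L\to\infty.$$
Fatou's lemma now gives \eqref{planar}.

Finally, let $l$ run over the family belonging to a given $\epsilon$, and put
$$g_l(x'):=e\big(\langle x',u_l\rangle/\delta_l\big)\one_{Q_l}(x'),\qquad\wt g_l(x'):=e\big(\langle x',u_l\rangle/\delta_l\big)\one_{\wt Q_l}(x').$$
The kernel of $S_l$ is
$$e\big(\langle x',u_l\rangle/\delta_l\big)\,\delta_l^{-1}\gamma^\vee\big(\langle x',u_l\rangle/\delta_l\big)\,\gamma^\vee\big(\langle x',v_l\rangle\big).$$
Therefore $|S_lg_l|\gtrsim1$ on $\wt Q_l$ and $|S_l\wt g_l|\gtrsim1$ on $Q_l$. The $\wt Q_l$ are disjoint and have total area one. Applying \eqref{planar} to $\{g_l\}$ and to $\{\wt g_l\}$, we find that
$$U:=\Big(\sum_l\one_{Q_l}\Big)^{1/q}\qquad\text{satisfies}\qquad\|U\|_{L^p}\sim1$$
uniformly in $\epsilon$. But $\|U\|_{L^q}=1$, and $U$ is supported in a set of area less than $\epsilon$. By H\"older's inequality, $\|U\|_{L^p}\le\epsilon^{1/p-1/q}$ if $p<q$, and $\|U\|_{L^p}\ge\epsilon^{1/p-1/q}$ if $p>q$. Letting $\epsilon\to0$, we conclude that $p=q$. The last assertion of the theorem follows from (1) and from the case $q=2$ of (2). \qed

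\end{document}
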